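# A short proof of time- and space-efficient list decoding up to capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fathollahi, Ron-Zewi and Wootters constructed explicit codes of rate $R$ over a constant alphabet that can be list decoded, and list recovered, from a $1-R-\gamma$ fraction of errors. The list size is constant, and the decoder is deterministic with time $N^{1+\gamma}$ and space $N^\gamma$. We give a short proof of their theorem at full strength. The proof quotes no theorem of coding theory. Apart from standard linear algebra, its only outside ingredient is the Margulis–Gabber–Galil expander.

## 1. The theorem

Write $\Delta(x,y)$ for relative Hamming distance. For a tuple of lists $S=(S_1,\dots,S_N)$, let $\Delta(c,S)$ be the fraction of positions $i$ with $c_i\notin S_i$. We call $c$ *$\rho$-close* to $S$ if $\Delta(c,S)\le\rho$.

We use the model of [FRW26]. Algorithms are uniform and deterministic. They have random access to a read-only input and to a work memory, and they write their output sequentially. Only the work memory counts as space.

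A **$(\rho,\ell)$-local decoder** for a code of length $N$ is a pair of algorithms, both with access to a tuple $S$ of lists of size at most $\ell$.

- The *preprocessor* outputs $O(1)$ strings of $O(\log N)$ bits, called *descriptions*.
- The *evaluator* takes a description and a position and returns a symbol. Each description therefore specifies a word.

We require that every codeword $\rho$-close to $S$ be one of the described words.

> **Theorem.** Fix $R\in(0,1)$, $\gamma\in(0,1-R)$ and $\ell\ge1$. For infinitely many $N$ there is an explicit $\mathbb F_2$-linear code of length $N$ over a fixed alphabet, with rate at least $R$ and distance at least $1-R-\gamma$, such that:
>
> **(a)** It has a $(1-R-\gamma,\ell)$-local decoder. The preprocessor uses time $N^{1+\gamma}$ and space $N^\gamma$. The evaluator uses at most $N^\gamma$ time, space and queries.
>
> **(b)** Given lists $S$ of size at most $\ell$, the codewords $(1-R-\gamma)$-close to $S$ number $O(1)$, and they can be printed in time $N^{1+\gamma}$ and space $N^\gamma$.

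List decoding is the case $\ell=1$.

### Previous work

The theorem is due to Fathollahi, Ron-Zewi and Wootters [FRW26, Theorem 1.2 and Section 6.3], and theirs is the only proof I know of. Earlier, Cook and Moshkovitz obtained such time and space bounds for unique decoding [CM25], and for list decoding at rates far below capacity [CM26].

The proof in [FRW26] builds *approximate* local decoders for tensor powers, following [GGR11, HRW17, KRRSS21]. It prunes their lists with three testers, whose analysis uses the robust testability of tensor codes [Vid15] and a list-size theorem from [HRW17]. The base code comes from [ST25]. The remaining errors are removed by the improving-set decoder of [CM25], after distance amplification and concatenation. A final application of the Alon–Edmonds–Luby (AEL) transformation [AEL95] reaches capacity.

### What is new

The contribution is the proof. We keep the outline of tensoring, intersecting with a uniquely decodable code, and applying AEL. Three changes remove most of the machinery.

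1. **Correct after every tensor step, and prune by voting** (Section 5). Each close codeword is then produced *exactly* by at least half of the sampler's seeds, so we keep the words that get half of the votes. This eliminates the approximate decoders, the three testers, robust testability and the imported list-size bound.
2. **Decode an ordinary expander code with greedily chosen local rules** (Section 3). Each round uses the best of a constant number of rules. This gives constant radius and constant alphabet directly. It replaces the results imported from [CM25] and the two transformations applied to them.
3. **Use one alphabet, and combine codes only by intersection.** Every rate calculation becomes a count of equations. No concatenation or puncturing is needed.

Section 4 also gives a short spectral proof of the known polynomial-time result that [FRW26] take from [ST25]. As small by-products, our codes have parity checks of constant weight, and descriptions have length $O(\log N)$ rather than $\tilde O(\log N)$.

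## 2. Preliminaries

Let $\Sigma=\mathbb F_2^b$ for a constant $b$. A *code* is an $\mathbb F_2$-subspace of $\Sigma^N$. Its *redundancy* is one minus its rate. The redundancy of an intersection is at most the sum of the redundancies.

A *size* is a power of $64$. The notation $O(\cdot)$ may depend on all fixed parameters, and $\tilde O(\cdot)$ also hides polylogarithmic factors. Objects of constant size are built into the algorithms. We often run an algorithm on a word that is not stored, recomputing each symbol whenever it is read. In that case running times multiply and spaces add.

Every code of growing length $N$ below is, by its definition, cut out by $O(N)$ linear equations on $O(1)$ positions each. These equations can be listed in time $\tilde O(N)$ and polylogarithmic space. So membership can be tested within the same bounds, and Gaussian elimination gives a generator matrix in polynomial time. In particular, all our codes are explicit.

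### Expanders

The Margulis–Gabber–Galil graph on $\mathbb Z_k^2$ is defined by the eight permutations sending $(x,y)$ to
$$(x\pm2y,\,y),\quad (x\pm(2y+1),\,y),\quad (x,\,y\pm2x),\quad (x,\,y\pm(2x+1)).$$
For every $k$, its nontrivial eigenvalues have absolute value at most $5\sqrt2$ [HLW06, Theorem 8.2].

For sizes $M=k^2$ and $d=8^r$, let $G(M,d)$ be the $d$-regular bipartite multigraph, with $M$ vertices on each side, whose edges are the walks of length $r$ in this graph. For constant $d$, incidences are computable in time $\operatorname{polylog}M$. Let $A$ be the biadjacency matrix divided by $d$, and let $J$ be the doubly stochastic matrix with all entries equal. Since $(5\sqrt2/8)^6<1/2$,
$$\|A-J\|\le\lambda_d:=d^{-1/18}.$$

Let $X$ be a set of density $\mu$ on one side. For $v$ on the other side, let $p(v)$ be the fraction of its edges that lead to $X$. Then $\mathbb E_v(p(v)-\mu)^2\le\lambda_d^2\mu$, so
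$$\Pr_v\big[\,|p(v)-\mu|\ge\theta\,\big]\le\lambda_d^2\,\mu/\theta^2. \tag{1}$$

View a word $w\in\Sigma^N$ as a labelling of the edges of $G(N/d,d)$, and let $w|_v\in\Sigma^d$ be the labels at vertex $v$. For a code $C\subseteq\Sigma^d$, the *expander code* [SS96] is
$$T_N(C)=\{w\in\Sigma^N:\ w|_v\in C\text{ for every vertex }v\}.$$
Its redundancy is at most twice that of $C$.

### Two codes of constant length

Both lemmas are known. The first uses the argument of Zyablov and Pinsker [ZP81]. The second uses the lifted parity code of Guo, Kopparty and Sudan [GKS13].

**Lemma 1.** *For all $\ell\ge1$ and $\varepsilon>0$ there are $L$ and $b_0$ with the following property. For all $b\ge b_0$, $d\ge1$ and $\rho\in(0,1)$, some code in $\Sigma^d$ has redundancy at most $\rho+\varepsilon$, distance greater than $\rho$, and at most $L$ codewords $\rho$-close to any tuple of lists of size at most $\ell$.*

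*Proof.* Impose $k=\lfloor(\rho+\varepsilon)bd\rfloor$ uniformly random homogeneous $\mathbb F_2$-linear equations. Any $r$ linearly independent words all survive with probability $2^{-kr}$.

We may assume the lists are nonempty, so there are at most $2^{\ell bd}$ tuples. Each tuple has at most $(2\ell)^d2^{\rho bd}$ words $\rho$-close to it. This is at most $2^{k-\varepsilon bd/2}$ once $\varepsilon b/2\ge\log_2(4\ell)$.

Take $r=\lceil2\ell/\varepsilon\rceil+1$. Some tuple has $r$ independent close codewords with probability at most $2^{\ell bd-r\varepsilon bd/2}\le1/4$. Some nonzero codeword has weight at most $\rho$ with probability at most $2^{-\varepsilon bd/2}\le1/4$. A code avoiding both events works, with $L=2^r$. ∎

**Lemma 2.** *Fix $\varepsilon>0$ and an integer $h\ge1$. Let $q$ be a sufficiently large power of two, and put $d=q^h$ and $\alpha=1/(16q)$. For every $b$ there are a code $C\subseteq\Sigma^d$ of redundancy at most $\varepsilon$ and a random map $f:\Sigma^d\to\Sigma^d$ such that:*

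1. *$f$ always fixes every codeword, and each of its output symbols depends on at most $q^2$ input symbols;*
2. *if $c\in C$ and $\Delta(w,c)\le\alpha$, then $\Pr[f(w)\ne c]\le d^{-2}$.*

*Proof.* Identify the positions with $\mathbb F_q^h$. Let $C$ consist of the words that sum to zero on every affine line.

*Redundancy.* The point–line incidence matrix has the same rank over $\mathbb F_2$ and $\mathbb F_q$. So consider the space $W$ of functions $\mathbb F_q^h\to\mathbb F_q$ with zero line sums. It suffices to show that $W$ contains all but an $\varepsilon$ fraction of the basis monomials $x_1^{e_1}\cdots x_h^{e_h}$, where $0\le e_i<q$.

The space $W$ contains every monomial of total degree below $q-1$, because $\sum_{z\in\mathbb F_q}z^i=0$ for $0\le i<q-1$. It is also closed under squaring, because the characteristic is two.

Write $e_1,\dots,e_h$ in binary as the rows of an $h\times\log_2q$ matrix. Since $x^q=x$, squaring rotates the columns cyclically. If the $h$ most significant columns are zero, the degree is below $hq/2^h\le q-1$. Hence $W$ contains every monomial with $h$ consecutive zero columns. The fraction of other monomials is at most $(1-2^{-h^2})^{\lfloor(\log_2q)/h\rfloor}$, which tends to $0$ as $q$ grows.

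*The map.* For each point $x$, choose $q$ independent random lines through $x$. Each line votes for the sum of $w$ over its other points. Let $f(w)_x$ be the plurality vote, with ties broken in a fixed way. Property 1 is immediate.

The lines through $x$ partition the other points into at least $d/q$ classes. If $\Delta(w,c)\le\alpha$, each vote therefore differs from $c_x$ with probability at most $q\alpha=1/16$. At least half of the votes are wrong with probability at most $2^q16^{-q/2}=2^{-q}$. A union bound over $x$ gives failure probability at most $d2^{-q}$, which is at most $d^{-2}$ for large $q$. ∎

## 3. Unique decoding

A round of Zémor's decoder for expander codes [Zém01] reads $d$ symbols per output symbol and shrinks the error by a factor $d^{\Omega(1)}$. We get a comparable gain while reading only $q^2=d^{2/h}$ symbols. Expander codes with locally correctable inner codes were studied in [HOW15]. The idea of choosing local correction steps by global passes over the word is from [CM25].

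**Lemma 3.** *For every $\varepsilon\in(0,1)$ there is $\sigma>0$ with the following property. For every $b$ and every large size $N$, there are a code $D_N\subseteq\Sigma^N$ of redundancy at most $\varepsilon$ and a map $\mathrm{Fix}:\Sigma^N\to\Sigma^N$ such that:*

1. *$\mathrm{Fix}(w)=c$ whenever $c\in D_N$ and $\Delta(w,c)\le\sigma$. In particular, $D_N$ has distance greater than $\sigma$.*
2. *Given any $w$, an $O(\log N)$-bit description of $\mathrm{Fix}(w)$ can be computed in time $\tilde O(N^{1+\varepsilon})$. Given $w$ and this description, any symbol of $\mathrm{Fix}(w)$ can be computed in time $\tilde O(N^\varepsilon)$. Both algorithms use polylogarithmic space.*

*Proof.* Apply Lemma 2 with redundancy $\varepsilon/2$, with $h=\lceil40/\varepsilon\rceil$, and with $q$ a large constant size. Let $D_N=T_N(C)$ and $\sigma=\alpha/(2d)$.

Call the constantly many possible values of $f$ *rules*. A rule *fails* on $z\in\Sigma^d$ if $z$ is within distance $\alpha$ of a codeword of $C$ and the rule does not map $z$ to that codeword. (By Lemma 2, that codeword is unique.)

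*Algorithm.* Put $w_0=w$ and $r=\lceil20\log_dN\rceil$. In rounds $i=1,\dots,r$, the left and right sides of the graph are alternately *active*, starting with the left. In round $i$:

- choose the rule $f_i$ that fails on $w_{i-1}|_v$ for the fewest active vertices $v$;
- define $w_i$ by $w_i|_v=f_i(w_{i-1}|_v)$ for all active $v$.

Set $\mathrm{Fix}(w)=w_r$. Its description is $(f_1,\dots,f_r)$.

*Cost.* Given $f_1,\dots,f_i$, a symbol of $w_i$ is computed by a recursion of depth $i$ and branching at most $q^2$. This takes polylogarithmic space and time $\tilde O(q^{2r})=\tilde O(N^{40/h})\le\tilde O(N^\varepsilon)$. Choosing $f_i$ takes one pass over $w_{i-1}$, with one counter per rule.

*Correctness.* Suppose $c\in D_N$ and $\Delta(w,c)\le\sigma$. Let $\mu_{i-1}$ be the density of the set $X$ of vertices that are inactive in round $i$ and touch an error of $w_{i-1}$. Then $\mu_0\le d\sigma=\alpha/2$.

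Assume $\mu_{i-1}\le\alpha/2$. An active vertex $v$ can touch an error of $w_i$ only in one of two cases.

- *More than an $\alpha$ fraction of its edges are wrong in $w_{i-1}$.* These edges all lead to $X$. By (1) with $\theta=\alpha/2$, such vertices have density at most $1024q^2d^{-1/9}\mu_{i-1}$.
- *The rule $f_i$ fails at $v$.* No rule fails at an error-free vertex. The other active vertices have density at most $d\mu_{i-1}$, and a random rule fails at each with probability at most $d^{-2}$. So the best rule fails on a set of density at most $\mu_{i-1}/d$.

Since $q^2\le d^{1/20}$, for large $q$ we get
$$\mu_i\le\big(1024\,d^{1/20-1/9}+d^{-1}\big)\mu_{i-1}\le d^{-1/20}\mu_{i-1}.$$
Thus $\mu_r<1/N$, which forces $w_r=c$. ∎

## 4. List recovery in polynomial time

This section has no space restriction. Stronger results are proved in [ST25] using regularity lemmas. We use subspace enumeration [Kol10] instead. The rank bound in the next lemma is a version of one in [AHRS25], which builds on [BRS11, BHSV25].

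**Lemma 4.** *Fix a rational $\eta>0$. Let $P$ be a doubly stochastic $k\times k$ matrix with $\|P-J\|\le\eta^2/2$. Let $B$ be a rational matrix with $0\le B\le P$ entrywise. From $B$ one can compute a set $Z$ of $O_\eta(1)$ vectors such that, for every $y\in\{0,1\}^k$, some $z\in Z$ satisfies $\|By-z\|\le2\eta\sqrt k$. The running time is polynomial, with exponent independent of $\eta$.*

*Proof.* Let $r$ be the number of singular values of $B$ exceeding $\eta$. We first show that $r\le4/\eta^4$. Assume $r\ge1$.

Put the corresponding orthonormal left and right singular vectors into the columns of two $k\times r$ matrices, with rows $u_i$ and $v_j$ respectively. Orthonormality gives
$$\sum_i\|u_i\|^2=\sum_j\|v_j\|^2=\sum_{i,j}\langle u_i,v_j\rangle^2=r.$$
Let $\hat u_i=(u_i\otimes u_i)/\|u_i\|$, or $0$ if $u_i=0$, and define $\hat v_j$ likewise. These vectors have the same norms as $u_i$ and $v_j$, and
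$$\langle u_i,v_j\rangle^2=\|u_i\|\|v_j\|\langle\hat u_i,\hat v_j\rangle,\qquad 0\le\langle\hat u_i,\hat v_j\rangle\le|\langle u_i,v_j\rangle|.$$
Writing $P=(P-J)+J$ and using Cauchy–Schwarz,
$$\sum_{i,j}P_{ij}\langle\hat u_i,\hat v_j\rangle\le\frac{\eta^2r}{2}+\frac1k\sum_{i,j}|\langle u_i,v_j\rangle|\le\frac{\eta^2r}{2}+\sqrt r.$$
The $r$ singular values sum to $\sum_{i,j}B_{ij}\langle u_i,v_j\rangle$. So, by Cauchy–Schwarz again,
$$(\eta r)^2\le\Big(\sum_{i,j}P_{ij}|\langle u_i,v_j\rangle|\Big)^2\le\Big(\sum_{i,j}P_{ij}\|u_i\|\|v_j\|\Big)\Big(\sum_{i,j}P_{ij}\langle\hat u_i,\hat v_j\rangle\Big)\le r\Big(\frac{\eta^2r}{2}+\sqrt r\Big).$$
Hence $r\le4/\eta^4$.

Now find a basis that diagonalizes the quadratic form $\|B^{\mathsf T}x\|^2-\eta^2\|x\|^2$. Symmetric Gaussian elimination over $\mathbb Q$ does this in polynomial time. By Sylvester's law of inertia, exactly $r$ diagonal entries are positive. The other basis vectors span a space $W$ of codimension $r$ on which $\|B^{\mathsf T}x\|\le\eta\|x\|$.

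The projection of $By$ onto $W$ therefore has norm at most $\eta\|y\|\le\eta\sqrt k$. Its projection onto $W^\perp$ has norm at most $\sqrt k$, since $By\in[0,1]^k$. Let $Z$ be an $\eta\sqrt k$-net for the ball of radius $\sqrt k$ in the $r$-dimensional space $W^\perp$. A grid in an orthogonal basis gives such a net with $O_\eta(1)$ points. ∎

**Lemma 5.** *There is an absolute constant $a\ge1$ with the following property. For all $\ell\ge1$, $\varepsilon\in(0,1)$ and large $b$, there are $\rho>0$ and codes $K_n\subseteq\Sigma^n$, for all large sizes $n$, with redundancy at most $\varepsilon$ and distance greater than $\rho$. Given lists $S$ of size at most $\ell$, one can compute in time and space $O(n^a)$ a list of $O(1)$ codewords that includes all those $\rho$-close to $S$.*

*Proof.* Put $\delta=\varepsilon/5$. Take $D_n$ and $\sigma$ from Lemma 3 with parameter $\delta$. Take $L$ from Lemma 1 with parameters $\ell$ and $\delta$. Choose, in this order, a rational $\eta>0$, a size $d$, and $\rho$ so that
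$$16\eta^2L^3/\delta^2\le\sigma/2,\qquad\lambda_d\le\eta^2/2,\qquad\rho=\sigma/(2d^2).$$
Lemma 1, at radius $\delta$, gives $C\subseteq\Sigma^d$ with redundancy at most $2\delta$ and distance greater than $\delta$. Let $K_n=T_n(C)\cap D_n$. It has the required redundancy and distance. Write $M=n/d$.

*Algorithm.* At each vertex $v$, list the codewords of $C$ that agree with $S$ on all edges at $v$. Pad this list with zero words to get $c_{v,1},\dots,c_{v,L}$. For $u$ on the left and $v$ on the right, set
$$B_{(u,i),(v,j)}=\frac1{dL}\,\#\{\text{edges between $u$ and $v$ on which $c_{u,i}$ and $c_{v,j}$ differ}\}.$$
Lemma 4 applies with $k=ML$ and $P=A\otimes J_L$, where $J_L$ is the $L\times L$ matrix with entries $1/L$. It gives a set $Z$.

For each $z\in Z$, form a word $w_z$ by writing, at each left vertex $u$, a candidate $c_{u,i}$ that minimizes $z_{(u,i)}$. Output those words $\mathrm{Fix}(w_z)$ that lie in $K_n$. Every step takes polynomial time with an absolute exponent.

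*Correctness.* Let $c\in K_n$ be $\rho$-close to $S$. Call a right vertex *clean* if $c$ agrees with $S$ on all its edges. Call a left vertex *safe* if all its neighbours are clean. At most a $\rho d^2=\sigma/2$ fraction of left vertices are unsafe.

For each clean $v$, set $y_{(v,j)}=1$ for one index $j$ with $c_{v,j}=c|_v$. Set all other entries of $y$ to $0$. At a safe vertex $u$, the word $c|_u$ is one of the candidates, and
$$(By)_{(u,i)}=\Delta(c_{u,i},\,c|_u)/L.$$
This is $0$ for a correct candidate and exceeds $\delta/L$ for an incorrect one.

Take $z\in Z$ with $\|By-z\|^2\le4\eta^2ML$. If $w_z$ is wrong at a safe vertex $u$, then $z$ and $By$ differ by more than $\delta/(2L)$ in some coordinate $(u,i)$. This happens for at most $16\eta^2L^3M/\delta^2\le\sigma M/2$ vertices. So $\Delta(w_z,c)\le\sigma$, and $\mathrm{Fix}(w_z)=c$. ∎

## 5. List recovery in small space

We now use Lemma 5 only on rows of length $n=N^{1/t}$. As in [GGR11, HRW17], a few decoded columns select one candidate from each row's list.

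**Lemma 6.** *For all $\ell\ge1$, $\tau\in(0,1)$ and large $b$, there are $\rho>0$ and codes $E\subseteq\Sigma^N$, for infinitely many sizes $N$, with redundancy at most $\tau$, distance greater than $\rho$, and a $(\rho,\ell)$-local decoder. Preprocessing takes time $\tilde O(N^{1+\tau})$ and space $\tilde O(N^\tau)$. Evaluation takes time and space $\tilde O(N^\tau)$.*

*Proof.* Let $t=\lceil(a+3)/\tau\rceil$ and $\varepsilon=1/t^2$. With this $\varepsilon$, Lemma 3 gives codes $D_N$ with radius $\sigma$. Lemma 5 gives codes $K_n$, whose radius we call $\rho_1$ and whose output list size we call $L_1$. Fix a size $m$ with
$$L_1\lambda_m^2/\rho_1\le\sigma/8.$$

*The codes.* Let $n$ be a large size and $E_1=K_n$. For $2\le j\le t$, view words of length $n^j$ as arrays with $n^{j-1}$ rows and $n$ columns, and define
$$E_j=\{c\in D_{n^j}:\ \text{every row of $c$ is in $K_n$ and every column is in $E_{j-1}$}\}.$$
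Take $E=E_t$ and $N=n^t$. Each step adds at most $2\varepsilon$ to the redundancy, so $E$ has redundancy at most $2/t\le\tau$. Its distance exceeds $\sigma$.

Put $Q_j=n^{a+j/t}$ for all $j$, and for $j\ge2$ put
$$\rho_j=\min\{\rho_{j-1}/(4m),\ \sigma\rho_1/2\},\qquad L_j=2L_{j-1}^m.$$
We prove the following by induction on $j$.

> $E_j$ has a $(\rho_j,\ell)$-local decoder that outputs at most $L_j$ descriptions. Preprocessing takes time $\tilde O(n^{j+2}Q_j)$. Preprocessing space, evaluation time and evaluation space are $\tilde O(Q_j)$.

The case $j=t$ gives the lemma with $\rho=\rho_t$, because $n^2Q_t=n^{a+3}\le N^\tau$.

For $j=1$, a description is an index into the output list of Lemma 5, and the evaluator recomputes that list. Now let $j\ge2$. The *row list* of a row is the output of Lemma 5 on the corresponding row of $S$. Call the left vertices of $G(n,m)$ *seeds*, and identify its right vertices with the columns.

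*Preprocessor.*

1. Run the preprocessor for $E_{j-1}$ on each column of $S$, and store the resulting descriptions.
2. For each seed $s$, with neighbours $h_1,\dots,h_m$, try every way of choosing one described word $y_i$ for each column $h_i$. A choice defines an array $w$ as follows. Row $x$ of $w$ is the first word in the row list of $x$ that has symbol $y_i(x)$ at position $h_i$ for every $i$. If there is no such word, the row is zero. Compute the description of $\mathrm{Fix}(w)$, and say that $s$ *votes for* the word $\mathrm{Fix}(w)$.
3. Output one description of each word that receives votes from at least half of the seeds.

The full description of $\mathrm{Fix}(w)$ consists of $s$, the descriptions of $y_1,\dots,y_m$, and the string from Lemma 3. It has $O(\log n)$ bits. The array $w$ is never stored.

*List size.* Each seed votes for at most $L_{j-1}^m$ words. So at most $2L_{j-1}^m=L_j$ words are output.

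*Correctness.* Let $c\in E_j$ be $\rho_j$-close to $S$. We show that at least half of the seeds vote for $c$.

Call a column *bad* if $c$ is not $\rho_{j-1}$-close to $S$ on it. Call a row *bad* if $c$ is not $\rho_1$-close to $S$ on it. By Markov's inequality, at most a $1/(4m)$ fraction of columns and a $\sigma/2$ fraction of rows are bad. Since the graph is $m$-regular, at most a quarter of the seeds have a bad neighbour.

Call a row *ambiguous for $s$* if its row list contains a word that differs from that row of $c$ but agrees with it at all neighbours of $s$. Two distinct words of $K_n$ differ on a set of density $\mu>\rho_1$. By (1) with $\theta=\mu$, the neighbours of a random seed miss this set with probability at most $\lambda_m^2/\rho_1$. So the expected fraction of ambiguous rows is at most $L_1\lambda_m^2/\rho_1\le\sigma/8$. Hence for at most a quarter of the seeds does this fraction exceed $\sigma/2$.

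At least half of the seeds have neither defect. Fix such a seed. By induction, one of the choices in step 2 takes every $y_i$ to be column $h_i$ of $c$. For this choice, $w$ equals $c$ on every row that is neither bad nor ambiguous. Thus $\Delta(w,c)\le\sigma$ and $\mathrm{Fix}(w)=c$, so the seed votes for $c$.

*Cost.* A symbol of $w$ needs one row list and $m$ evaluations at level $j-1$, which take time $\tilde O(Q_{j-1})$. Since $(n^j)^\varepsilon\le n^{1/t}$, Lemma 3 evaluates a symbol of $\mathrm{Fix}(w)$ in time $\tilde O(Q_j)$. The preprocessing times are as follows.

- Step 1 makes $n$ recursive calls, each taking time $\tilde O(n^{j+1}Q_{j-1})$.
- Step 2 computes $O(n)$ descriptions, each in time $\tilde O(n^jQ_j)$.
- Step 3 compares $O(n^2)$ pairs of described words symbol by symbol, each in time $\tilde O(n^jQ_j)$.

The total is $\tilde O(n^{j+2}Q_j)$. We store only $O(n)$ descriptions and counters, and the subroutines reuse their workspace. So the space is $\tilde O(Q_j)$. ∎

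## 6. Proof of the theorem

The last step is the AEL transformation [AEL95], written as one more intersection. Put $\rho^*=1-R-\gamma$ and $\tau=\gamma/3$. Make the following choices in order.

1. Take $L$ from Lemma 1 with parameters $\ell$ and $\tau$.
2. Fix $b$ large enough for Lemmas 1 and 6. Take $E\subseteq\Sigma^N$ and $\rho$ from Lemma 6, with input list size $L$ and parameter $\tau$.
3. Fix a size $d$ with $\lambda_d^2/\tau^2\le\rho$.
4. Take $C\subseteq\Sigma^d$ from Lemma 1 at radius $\rho^*+\tau$. Its redundancy is at most $\rho^*+2\tau$.

Place words on the edges of $G(M,d)$, where $M=N/d$, and define
$$F=\{c\in E:\ c|_u\in C\text{ for every left vertex }u\}.$$
Regard the $d$ labels at each *right* vertex as a single symbol. Then $F$ is a code of length $M$ over the fixed alphabet $\Sigma^d$. We show that it satisfies the theorem, with $M$ as the block length.

**Rate.** The redundancy of $F$ is at most $\tau+(\rho^*+2\tau)=1-R$.

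For the remaining claims, let $X$ be a set of right vertices of density at most $\rho^*$. Call a left vertex *typical* if at most a $\rho^*+\tau$ fraction of its edges lead to $X$. By (1), all but a $\rho$ fraction of left vertices are typical.

**Distance.** Suppose $c\in F$ is supported on such a set $X$. Since $C$ has distance greater than $\rho^*+\tau$, we have $c|_u=0$ at every typical $u$. As a word of $E$, then, $c$ has weight at most $\rho$, so $c=0$. Hence $F$ has distance greater than $\rho^*$.

**Part (a).** Input lists $S$ at the right vertices project to lists of size at most $\ell$ on the edges. At each left vertex $u$, at most $L$ words of $C$ are $(\rho^*+\tau)$-close to these lists. For each edge $e$ at $u$, let $S'_e$ be the set of symbols that these words place on $e$. Then $|S'_e|\le L$, and $S'_e$ can be computed with $d$ queries to $S$ in polylogarithmic time.

Let $c\in F$ be $\rho^*$-close to $S$, and let $X$ be the set of right vertices where it disagrees with $S$. At every typical $u$, the word $c|_u$ is one of the close words of $C$. Hence $c$ is $\rho$-close to $S'$.

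So we run the local decoder of $E$ on $S'$, and evaluate a symbol of $F$ by evaluating its $d$ edges. Preprocessing takes time $\tilde O(M^{1+\gamma/3})$, and all the other costs are $\tilde O(M^{\gamma/3})$. For large $M$, these are at most $M^{1+\gamma}$ and $M^\gamma$.

**Part (b).** Run the preprocessor and store its $O(1)$ descriptions. Using the evaluator, discard each described word that violates an equation of $F$, is not $\rho^*$-close to $S$, or repeats an earlier word. Print the remaining words symbol by symbol. This outputs exactly the close codewords, in time $\tilde O(M^{1+\gamma/3})$ and space $\tilde O(M^{\gamma/3})$. ∎

*Remark.* In [FRW26], a message consists of a whole number of alphabet symbols. To match this convention, apply the theorem with $R+\gamma/2$ and $\gamma/2$, and delete $O(1)$ rows of the generator matrix. The output still contains every close codeword, which is what their definition requires.
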